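\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[height=22.5cm,width=16cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{Rtheorem}{Restriction Theorem}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Or}{O}\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\codim}{codim}\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}\DeclareMathOperator{\dist}{dist}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}
\newcommand{\im}{\mathrm i}
\newcommand{\quot}[2]{#1/\!\!/#2}
\newcommand{\Mp}{\mathcal M}\newcommand{\nor}{\mathcal N}
\newcommand{\HH}{\mathcal H}\newcommand{\pr}{\mathrm{pr}}
\newcommand{\bG}{\mathbf G}
\newcommand{\g}{\mathfrak g}\newcommand{\h}{\mathfrak h}
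\newcommand{\lk}{\mathfrak k}\newcommand{\p}{\mathfrak p}
\newcommand{\lu}{\mathfrak u}\newcommand{\ft}{\mathfrak t}
\newcommand{\m}{\mathfrak m}\newcommand{\n}{\mathfrak n}
\newcommand{\z}{\mathfrak z}

\title[A sharp Quotient Restriction Theorem]{A sharp Quotient Restriction Theorem for real reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
St\"otzel's Restriction Theorem describes the quotient of a real reductive group action with a dense isotropy stratum as the image of a normalizer quotient under a finite map. We drop the density assumption and bound the fibers of this map, for smooth and for normal algebraic spaces, in terms of the isotropy groups alone. One bound is sharp, even for representations of connected semisimple groups. A second one gives the optimal growth in terms of rank and real rank. For representations with a dense stratum we show that the map need not be injective, but that it is a homeomorphism if there is an invariant nondegenerate quadratic form.
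\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a representation of a complex reductive group $G$. The isotropy groups of generic closed orbits form one conjugacy class. Let $H$ be one of them and let $\nor_G(H)$ be its normalizer. The Chevalley restriction theorem is the adjoint case of the following result (\cite{LR}).

\medskip
(Luna, Richardson) \textit{The natural map $\quot{V^H}{\nor_G(H)}\to\quot VG$ is an isomorphism.}
\medskip

Luna and Richardson also treat normal varieties, and Schwarz (\cite{Sch}) treats smooth actions of compact groups. For a real reductive group $G=K\exp(\p)$, St\"otzel (\cite{St}) introduced locally $G$-semistable spaces $X$, which we recall in Section~\ref{sec:strata}. Such a space has a quotient $\pi\colon X\to\quot XG$ parameterizing the closed orbits. Let $X^{<H>}$ be the set of points with closed orbit and isotropy group $H$, and let $I_H=\pi^{-1}(\pi(X^{<H>}))$ be the associated stratum.

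\medskip
(St\"otzel) \textit{If $I_H$ is dense in $X$, then $\quot{\overline{X^{<H>}}}{\nor_G(H)}\to\quot XG$ is continuous, finite and surjective. Its fiber over a closed orbit $G\cdot x$ has as many points as there are open strata adjacent to $x$ in a slice at $x$.}
\medskip

Here finite means proper with finite fibers. The number of points is called the splitting number. No estimate for it is given in \cite{St}. In the one example there where it exceeds one, it equals two, and $X$ is not a representation. Moreover, the density assumption already fails for the adjoint representation of $\SL_2(\R)$. Our aim is to determine how large the fibers can be, without this assumption.

We call $x\in X$ \emph{principal} if $\pi(x)$ has a neighborhood whose preimage lies in one stratum, and we write $X_\pr$ for the set of principal points. A compatible subgroup $H$ is a \emph{principal isotropy group} if $I_H$ meets $X_\pr$. We then put
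\[Y_H:=\overline{I_H\cap X_\pr},\qquad X_H:=\overline{Y_H\cap X^{<H>}}.\]
Let $X_{cc}$ be the set of points with closed orbit and compatible isotropy group. It meets every fiber of $\pi$. For $x\in X_{cc}$, let $\HH(x)$ be a set of representatives of the $G_x$-conjugacy classes of principal isotropy groups $H$ with $x\in X_H$, and let $n(x):=|\HH(x)|$. If $I_H$ is dense, then $X_H=\overline{X^{<H>}}$ and $n(x)$ is St\"otzel's splitting number.

We write $d(G):=\dim\p$. We denote by $r(G)$ the real rank of $G$ and by $\ell(G)\ge r(G)$ the rank of the Lie algebra $\p+[\p,\p]$. By a \emph{normal algebraic} space we mean the closure of the set of regular real points of a normal affine variety with an algebraic action (see Section~\ref{sec:smooth}). Our main result is the following.

\begin{Rtheorem}
Let $X$ be a locally $G$-semistable space and let $x\in X_{cc}$.
\begin{enumerate}
\item The inclusions $X_H\hookrightarrow X$, with one $H$ from each conjugacy class of principal isotropy groups, induce a continuous finite surjective map
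\[\Phi\colon\bigsqcup_H\quot{X_H}{\nor_G(H)}\to\quot XG.\]
Its fiber over $\pi(x)$ has $n(x)$ points.
\item If $X$ is smooth or normal algebraic, then
\[\sum_{H\in\HH(x)}2^{d(H)}\le 2^{d(G_x)}.\]
In particular $n(x)\le2^{d(G_x)-d(H)}$ if $I_H$ is dense. If equality holds, then the Lie algebra of each $H\in\HH(x)$ contains all noncompact simple ideals of $\g_x$.
\item If $X$ is smooth or normal algebraic, $r=r(G_x)\ge1$ and $\ell=\ell(G_x)$, then
\[n(x)\le(2^{12}\,\ell/r)^r.\]
\item If $X=V$ is a representation with an invariant nondegenerate quadratic form and $I_H$ is dense, then $X_H=V^H$ and $\Phi\colon\quot{V^H}{\nor_G(H)}\to\quot VG$ is a homeomorphism.
\end{enumerate}
\end{Rtheorem}

Part (1) follows quickly from St\"otzel's theorem, and the substance lies in (2)--(4). At the origin of a representation, (2) says that there are at most $2^{\dim\p}$ classes of principal isotropy groups. For $\p=0$ this is the principal orbit theorem.

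The inequality in (2) is sharp. For every $k$ there is a representation of a connected semisimple group with a dense stratum and a point with $d(G_x)=r(G_x)=k$ and $n(x)=2^k$ (Example~\ref{ex:linear}). So the theorem of Luna and Richardson fails for real representations even when a dense stratum exists, and the quadratic form in (4) cannot be omitted. Part (3) is optimal up to the constant: for all $\ell\ge r\ge1$ there is a normal algebraic space with a dense stratum and $n(x)\ge(1+\ell/r)^r$ (Example~\ref{ex:normal}). Some regularity of $X$ is necessary, since for $\{\pm1\}^k$ acting on the union of the coordinate axes of $\R^k$ we have $\p=0$ and $n(0)=k$.

For smooth $X$ and quasi-split $\g_x$ we have $\ell\le2r$, so the largest splitting number lies between $2^r$ and $2^{13r}$. We have not been able to decide whether $n(x)\le2^r$ holds for all smooth $X$. Example~\ref{ex:normal} shows that it fails for normal algebraic spaces.

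To prove (2) and (3), we attach to the groups in $\HH(x)$ distinct orbits of one compact group on a compact symmetric space. This is a geometric form of the description of real orbits by Galois cohomology (see \cite{AT,BE}). Non-algebraic groups are handled by enlarging the center, as in \cite{St09}. For (2) we count the orbits with the midpoint argument of Danzer and Gr\"unbaum (\cite{DG}), which Perelman used to bound the number of extremal points of an Alexandrov space (see \cite[Theorem~1.6]{Le}). The weights come from the comparison method of Heintze and Karcher (\cite{HK}). For (3) we use an argument of Borel and Serre (\cite{BS}). The setting of (4) was studied for polar representations by Geatti and Gorodski (\cite{GG}).

\section{Principal strata}\label{sec:strata}

\subsection{Locally semistable spaces}
We use the terminology of \cite{St}. The group $G=K\exp(\p)$ is a closed subgroup of a complex reductive group and is \emph{compatible}, that is, it inherits the Cartan decomposition. A \emph{representation} is a Euclidean space $V$ on which $K$ acts by orthogonal and $\p$ by symmetric operators. We put $\Mp:=\{v\in V;\ \langle\xi v,v\rangle=0\text{ for all }\xi\in\p\}$.

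The quotient $\pi$ identifies points whose orbit closures meet. A set is \emph{$G$-open} if it is open and $\pi$-saturated. A $G$-space is \emph{locally $G$-semistable} if $\pi$ exists and the space is covered by $G$-open sets, each isomorphic to a closed invariant subset of a $G$-open subset of a representation. Closed invariant subsets of such spaces are again locally $G$-semistable.

We need the following known facts. The first two go back to \cite{RS,HS}.
\begin{itemize}
\item[(F1)] Each orbit closure contains a unique closed orbit. In a representation, an orbit is closed if and only if it meets $\Mp$, the points of $\Mp$ have compatible isotropy groups, and $\Mp/K\to\quot VG$ is a homeomorphism (\cite[2.1, 2.4]{St}).
\item[(F2)] At $x\in X_{cc}$ there is a slice $S$, so that $G\times^{G_x}S\to GS$ is a homeomorphism onto a $G$-open set. If $X\subset V$ and $x\in\Mp$, then $S$ can be taken to be a neighborhood of $x$ in $X\cap(x+W)$, where $W=(\g x)^\perp$ (\cite[Section~2.4]{St}).
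\item[(F3)] The strata are locally closed and form a locally finite partition (\cite[3.1]{St}).
\item[(F4)] Compatible subgroups which are conjugate in $G$ are conjugate in $K$ (\cite[2.11]{St}).
\item[(F5)] Let $I_H$ be dense. Let $S$ be a slice at $x\in X_{cc}$, so small that all its nonempty strata are adjacent to $x$. The nonempty open strata of $S$ are the sets $I_{H'}(S)$ with $H'$ compatible, conjugate to $H$ and $x\in\overline{X^{<H'>}}$. Their union is the dense subset $I_H\cap S$ (\cite[3.6]{St}).
\item[(F6)] If $0\in\overline{G\cdot v}$, then $\lim_{t\to\infty}\exp(t\xi)v=0$ for some $\xi\in\p$ (\cite[Theorem~1.1]{BL}).
\item[(F7)] Let a complex reductive group act on an irreducible affine variety. Over a dense Zariski open subset of the quotient, the closed orbits have conjugate isotropy groups. If the variety is smooth, then all points of some dense Zariski open subset of it have conjugate isotropy groups (\cite{Lu,Ri}).
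\end{itemize}
We also use repeatedly that a Lie group with finitely many components is not isomorphic to a proper closed subgroup of itself.

\subsection{The splitting number}
By (F2), a point $y$ with closed orbit is principal if and only if all closed $G_y$-orbits in a small slice at $y$ are fixed points. If $S$ is a slice at $x$ and $y\in S$, then a $G_x$-slice at $y$ in $S$ is a $G$-slice at $y$ in $X$. Hence $S_\pr=S\cap X_\pr$.

\begin{lemma}\label{lem:slice}
A compatible subgroup $H\subset G_x$ is $G_x$-conjugate to a member of $\HH(x)$ if and only if $x$ lies in the closure of the open subset $I_H(S)\cap S_\pr$ of $S$.
\end{lemma}

\begin{proof}
Both conditions imply that $H$ is principal and $x\in Y_H$. The space $Y_H$ has the dense stratum $I_H\cap Y_H$ and the slice $S\cap Y_H$, and we may shrink $S$. By (F5), the set $I_H(S)\cap Y_H$ is open in $S\cap Y_H$, and it is adjacent to $x$ if and only if $x\in X_H$. The claim follows because $I_H\cap S_\pr$ is dense in $S\cap Y_H$.
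\end{proof}

\subsection{Smooth and normal algebraic spaces}\label{sec:smooth}
We call $X$ \emph{smooth} if each $x\in X_{cc}$ has a slice isomorphic to a $G_x$-open neighborhood of $0$ in a representation $W$ of $G_x$. This includes representations and the manifolds of \cite[Section~5]{St}. The set $W_\pr$ and the strata of $W$ are cones. So by Lemma~\ref{lem:slice}, the set $\HH(x)$ represents the principal isotropy groups of $W$.

We call $X$ \emph{normal algebraic} in the following situation. The group $G\subset\GL(V)$ is \emph{algebraic}, meaning that it is open in the group of real points of its Zariski closure $\bG\subset\GL(V^\C)$. There is a closed normal $\bG$-invariant subvariety $\mathbf X\subset V^\C$, defined over $\R$ and not necessarily connected, and $X$ is the closure in $V$ of the set of its regular real points.

Both cases reduce to one of the following conditions on a compatible group $G\subset\GL(V)$ and pairwise non-conjugate compatible subgroups $H_1,\dots,H_n$.
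\begin{itemize}
\item[(A)] The $H_j$ are principal isotropy groups of $V$.
\item[(B)] $G$ is algebraic, and there is an irreducible closed $\bG$-invariant subvariety $\mathbf Z\subset V^\C$ in which every set $I_{H_j}(V)\cap\mathbf Z$ is Zariski dense.
\end{itemize}

\begin{lemma}\label{lem:reduction}
Let $X$ be smooth or normal algebraic and let $x\in X_{cc}$. There is a representation $W$ of $G_x$, whose kernel lies in every $H\in\HH(x)$, such that the images in $\GL(W)$ of $G_x$ and of these groups satisfy \textup{(A)} or \textup{(B)}.
\end{lemma}

\begin{proof}
For smooth $X$ we have just seen that (A) holds. In the other case we may assume $x\in\Mp$ by (F1) and (F4). Let $W=(\g x)^\perp$. The group $G_x$ and its image in $\GL(W)$ are algebraic.

The morphism $\bG\times(x+W^\C)\to V^\C$ is smooth at $(e,x)$. By base change, $\mathbf X\cap(x+W^\C)$ is normal near $x$, and there its regular points are those which are regular in $\mathbf X$. So it has a unique irreducible component $\mathbf Z$ through $x$. This component is $\bG_x$-invariant and defined over $\R$.

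Let $H\in\HH(x)$. Regular points are dense in $X$, hence in $S$. By Lemma~\ref{lem:slice}, the set $I_H(S)$ therefore contains a nonempty open set of regular real points of $\mathbf Z$. Such a set is Zariski dense in $\mathbf Z$. Translating by $-x$ gives (B).
\end{proof}

\section{The compact dual}\label{sec:dual}

In this section $G\subset\GL(V)$ and $H_1,\dots,H_n$ satisfy (A) or (B).

\subsection{The Zariski closure}
Let $\sigma$ be the complex conjugation of $V^\C$. The Zariski closure $\bG$ is normalized by $\sigma$ and is self-adjoint. So $\bG=U\exp(\im\lu)$, where $U$ is its unitary part. Semisimple and compact groups are algebraic, so passing to $\bG$ only enlarges the split part of the center. Thus
\[\lu=\lu_0+\im\z,\qquad\lu_0:=\lk\oplus\im\p,\]
where $\z$ consists of real symmetric operators and is central in $\lu^\C$. The subalgebra $\lu_0$ is $\Ad(U)$-invariant and contains $[\lu,\lu]$. We have $\lu^\sigma=\lk$ and $U=KU^\circ$. In case (B) we have $\lu=\lu_0$.

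\subsection{Conjugacy of the complex isotropy groups}

\begin{lemma}\label{lem:conj}
There are points $x_1,\dots,x_n\in\Mp$ such that $G_{x_j}$ is conjugate to $H_j$ in $G$, the groups $\bG_{x_j}$ are mutually conjugate in $\bG$, and $G_{x_j}$ acts trivially on $\lu^\C x_j/\g^\C x_j$.
\end{lemma}

\begin{proof}
In case (B), choose $v_j\in I_{H_j}\cap\mathbf Z$ over the open set of (F7), and choose $x_j\in\overline{G\cdot v_j}\cap\Mp$. Since $x_j$ is real, $\langle\xi x_j,x_j\rangle=0$ for all $\xi\in\im\lu_0=\im\lk+\p$. So $\bG\cdot x_j$ is closed, and the claim follows.

Assume (A). Let $x\in\Mp$ be principal, $H=G_x$, and write $(\g x)^\perp=W^H\oplus W'$ with $W'$ invariant. Every $H$-orbit in $W'$ has $0$ in its closure. In particular $W'$ contains no nonzero $\h$-fixed vector. This has three consequences.

(i) The group $H$ acts trivially on $\lu^\C x/\g^\C x$. Indeed, this is a submodule of $(W^H\oplus W')^\C$ on which $\h$ acts trivially.

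(ii) We have $V^\h=\g^\h x\oplus W^H$. So each point of $V^\h$ near $x$ has the form $g(x+w)$, with $g\in G$ centralizing $\h$ and $w\in W^H$ small. Such a point is principal and has a closed orbit. Its isotropy group is conjugate to $H$ and has Lie algebra $\h$.

(iii) For $\xi$ in a maximal abelian subspace of $\h\cap\p$, let $E_\xi$ be the sum of $V^\h$ and the eigenspaces of $\xi$ with negative eigenvalues. Only finitely many subspaces occur. By (F6), the sets $G\cdot E_\xi$ cover a neighborhood of $x$. So for some $\xi$ the constructible set $\bG\cdot E_\xi^\C$ is Zariski dense in $V^\C$, and then also dense in the Euclidean topology.

Now let $x'\in\Mp$ be another principal point, with isotropy algebra $\h'$. The group $\hat G:=U\exp(\im\lu_0)$ is closed and compatible, and $\bG=\hat G\exp(\z)$. Since $\z$ preserves $E_\xi$, the set $\hat G\cdot E_\xi^\C$ is dense. The orbit $\hat G\cdot x'$ is closed by (F1). By (F2) it has a $\hat G$-open neighborhood $\Omega\subset V^\C$ in which all isotropy groups are conjugate to subgroups of $\hat G_{x'}$. The set $\Omega$ contains some $v\in E_\xi^\C$. Being saturated, it contains the $\h^\C$-fixed point $\lim_{t\to\infty}\exp(t\xi)v$. Hence $\h^\C$ is conjugate to a subalgebra of $\g^\C\cap\Lie\hat G_{x'}=(\h')^\C$. By symmetry, $\h^\C$ and $(\h')^\C$ are conjugate in $\bG$.

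Choose principal points $x_j\in\Mp$ with isotropy groups conjugate to $H_j$ and isotropy algebras $\h_j$. The reductive groups $\nor_\bG(\h_j^\C)$, together with their actions on $(V^{\h_j})^\C$, are conjugate in $\bG$. By (ii) and (F7) we may move $x_j$ slightly within $V^{\h_j}$ so that its isotropy group for this action is the generic one. That group is all of $\bG_{x_j}$, since $\bG_{x_j}$ normalizes $\g^\C\cap\Lie\bG_{x_j}=\h_j^\C$. Thus the $\bG_{x_j}$ are conjugate. Finally we move $x_j$ back into $\Mp$ along its $G$-orbit and apply (i).
\end{proof}

\subsection{Symmetric orbits}
Let $\tilde U:=U\cup U\sigma$ and
\[M:=U/K=\tilde U/(K\cup K\sigma).\]
This is a compact connected Riemannian symmetric space of nonnegative curvature. Its tangent space at the base point $o$ is $\m=\im(\p+\z)$. The geodesic symmetry at $y=u\cdot o$ is induced by the involution $s_y:=u\sigma u^{-1}\in\tilde U$, which depends only on $y$. For a closed subgroup $\Gamma\subset\tilde U$, we call an orbit $\Gamma\cdot y$ \emph{symmetric} if $s_y\in\Gamma$. This does not depend on the point $y$ of the orbit.

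\begin{proposition}\label{prop:dual}
There is a closed subgroup $\Gamma\subset\tilde U$ with $\lu=\lu_0+\Lie\Gamma$ which has distinct symmetric orbits $O_1,\dots,O_n$ satisfying
\[\codim O_j\le d(G)-d(H_j).\]
If equality holds for $j$ and the Ricci curvature of $M$ vanishes on the normal vectors of $O_j$, then $\h_j$ contains all noncompact simple ideals of $\g$.
\end{proposition}

\begin{proof}
Take $x_j$ as in Lemma~\ref{lem:conj}. We may assume $H_j=G_{x_j}$. Let $\mathbf R_j$ be the kernel of the action of $\bG_{x_j}$ on
\[F_j:=\lu^\C/(\g^\C+\Lie\bG_{x_j})\cong\lu^\C x_j/\g^\C x_j.\]
The algebraic groups $\mathbf R_j$ are normalized by $\sigma$ and are conjugate in $\bG$, and $G\cap\mathbf R_j=H_j$.

We check that $\mathbf R_j$ is compatible. The linear form $\beta(\eta)=\langle\eta x_j,x_j\rangle$ on $\lu^\C$ factors through $F_j$. Let $g=u\exp(\xi)\in\mathbf R_j$ with $u\in U$ and $\xi\in\im\lu$, so that $\exp(\xi)x_j=u^{-1}x_j$. The convex function $\frac12\|\exp(t\xi)x_j\|^2$ has derivative $\beta(\xi)$ at $t=0$. At $t=1$ its derivative is $\beta(\Ad(u)\xi)=\beta(\Ad(g)\xi)=\beta(\xi)$. Hence $\xi x_j=0$. As $\bG^\circ$ acts trivially on $\lu^\C/\g^\C$, both $\exp(\R\xi)$ and $u$ lie in $\mathbf R_j$.

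By (F4) for $\bG$, we have $\mathbf R_1=u_j\mathbf R_ju_j^{-1}$ with $u_j\in U$. Let $\Gamma$ be the normalizer of $\mathbf R_1$ in $\tilde U$, and put $y_j=u_j\cdot o$ and $O_j=\Gamma\cdot y_j$. Since $\sigma$ normalizes $\mathbf R_j$, the orbit $O_j$ is symmetric. If $O_i=O_j$, then $\mathbf R_i$ and $\mathbf R_j$ are conjugate under $K\cup K\sigma$, hence under $K$. Then so are $H_i$ and $H_j$, and $i=j$.

Let $\n_j$ be the Lie algebra of the normalizer of $\mathbf R_j$ in $U$. It is $\sigma$-stable, and $\n_j^\C$ is the Lie algebra of the normalizer in $\bG$. The reductive group $\mathbf R_j$ acts trivially on $F_j$, so $(\lu^\C)^{\mathbf R_j}$ surjects onto $F_j$. Moreover $\mathbf R_j$ is normal in $\bG_{x_j}$. Therefore $\lu=\lu_0+\n_j$. For $j=1$ this is the condition on $\Gamma$.

The element $u_j^{-1}$ identifies $T_{y_j}O_j$ with $\n_j\cap\m$. So
\[\codim O_j=\dim\im\p/(\im\p\cap\n_j)\le\dim\p/(\p\cap\h_j).\]
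If equality holds, then $\im\p\cap\n_j=\im(\p\cap\h_j)$. A vector $\xi\in\m$ with $\Ric(\xi,\xi)=0$ commutes with $\m$, so it is orthogonal to $[\lk,\m]=\im(\p\cap[\g,\g])$. If all normal vectors have this property, we obtain $\p\cap[\g,\g]\subset\h_j$. This subspace generates the noncompact simple ideals.
\end{proof}

\section{Counting symmetric orbits}

We keep the notation $U$, $\tilde U$ and $M$. Let $O_1,\dots,O_n$ be distinct symmetric orbits of a closed subgroup $\Gamma\subset\tilde U$.

\subsection{The volume estimate}

\begin{proposition}\label{prop:volume}
We have $\sum_j2^{-\codim O_j}\le1$. If equality holds, then the Ricci curvature vanishes on all normal vectors of all $O_j$.
\end{proposition}

\begin{proof}
We may assume $e_j:=\codim O_j\ge1$, since otherwise $O_j=M$. The symmetry $s_y$ at $y\in O_j$ preserves $O_j$ and has differential $-1$. So the second fundamental form of $O_j$ vanishes.

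Let $D_j$ be the open set of normal vectors $\xi$ of $O_j$ for which the geodesic $\exp(t\xi)$ minimizes the distance from $O_j$ beyond $t=1$. The normal exponential map sends $D_j$ diffeomorphically onto a subset of $M$ of full measure. Put $C_j:=\exp(\frac12D_j)$.

We claim that $\dist(z,O_j)\le\dist(z,O_i)$ for all $z\in C_j$ and all $i$. Write $z=\exp_y(\xi/2)$ and $w=\exp_y(\xi)$ with $\xi\in D_j$. Let $p\in O_i$, and let $a,b\in T_pM$ be the vectors of minimal geodesics from $p$ to $y$ and to $w$. Both $\exp_p(a)=y$ and $\exp_p(-a)=s_py$ lie in $O_j$. Toponogov's theorem gives
\[|\xi|^2=\dist(w,O_j)^2\le\min\{|b-a|^2,|b+a|^2\}\le|a|^2+|b|^2.\]
Applied to the median from $p$ to $z$, it gives
\[\dist(p,z)^2\ge\tfrac12|a|^2+\tfrac12|b|^2-\tfrac14|\xi|^2\ge\tfrac14|\xi|^2=\dist(z,O_j)^2.\]
This proves the claim.

For $i\ne j$, the set $C_i\cap C_j$ thus lies in the set where $\dist(\cdot,O_i)=\dist(\cdot,O_j)$. At almost every point of this set the two Lipschitz functions are differentiable with equal gradients. Such a point would have the same nearest point in $O_i$ and in $O_j$, which is impossible. So $C_i\cap C_j$ has measure zero and $\sum_j\vol C_j\le\vol M$.

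It remains to estimate $\vol C_j$. Let $\vartheta$ be the Jacobian of the normal exponential map. Let $\xi$ be a unit normal vector and $t>0$ with $t\xi\in D_j$. Choose a parallel orthonormal frame $E_k$ of the orthogonal complement of the geodesic $\exp(s\xi)$, such that each $E_k(0)$ is tangent or normal to $O_j$. There are $e_j-1$ normal ones. The logarithmic derivative of $t^{e_j-1}\vartheta(t\xi)$ is the sum of the index forms on $[0,t]$ of the $O_j$-Jacobi fields with end values $E_k(t)$. By the index lemma, the sum does not decrease if we replace these fields by $E_k(s)$ in the tangent case and by $(s/t)E_k(s)$ in the normal case. There are no boundary terms since $O_j$ is totally geodesic. As the sectional curvature is nonnegative and $\Ric$ is parallel, we get
\[\frac d{dt}\log\vartheta(t\xi)\le-\int_0^t(s/t)^2\Ric(\xi,\xi)\,ds=-\frac t3\Ric(\xi,\xi)\le0.\]
Consequently
\[\vol C_j=2^{-e_j}\int_{D_j}\vartheta(\eta/2)\,d\eta\ge2^{-e_j}\int_{D_j}\vartheta(\eta)\,d\eta=2^{-e_j}\vol M.\]
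The inequality is strict if $\Ric(\xi,\xi)>0$ for some normal vector $\xi$.
\end{proof}

\subsection{The rank estimate}
The first of the following two lemmas goes back to \cite{BS}.

\begin{lemma}\label{lem:torus}
Let $P$ be a closed subgroup of a compact Lie group such that $P^\circ$ is a torus and $P/P^\circ$ is a $2$-group. Then $P$ normalizes a maximal torus containing $P^\circ$.
\end{lemma}

\begin{proof}
Let $\ft$ be maximal among the $P$-stable abelian subalgebras containing $\Lie P$. It is the center of its centralizer. Suppose that the derived algebra of this centralizer is nonzero, and let $\mathfrak s$ be a minimal nonzero $P$-stable subalgebra of it. Then $P$ acts on $\mathfrak s$ through a finite $2$-group. If this group is trivial, $\mathfrak s$ is a line. Otherwise it contains a central involution, whose fixed subalgebra is zero by minimality, so that $-1$ is an automorphism of $\mathfrak s$. In both cases $\mathfrak s$ is abelian, contradicting the maximality of $\ft$.
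\end{proof}

\begin{lemma}\label{lem:eight}
Consider a set of involutions in a Lie group which normalize a torus $T$ of dimension $k$ and generate a finite $2$-group of automorphisms of $T$. Assume that any two of them which induce the same automorphism differ by an element of $T$. Then they lie in at most $8^k$ conjugacy classes under $T$.
\end{lemma}

\begin{proof}
By Minkowski's bound, a finite $2$-subgroup of $\GL_k(\mathbb Z)$ has order at most $4^k$. Let $s$ be one of the involutions. The elements $t\in T$ with $(ts)^2=e$ form the fixed group of the involution $t\mapsto st^{-1}s$ of $T$. This group has at most $2^k$ components. Its identity component is $\{tst^{-1}s;\ t\in T\}$, so each component gives one $T$-conjugacy class.
\end{proof}

\begin{proposition}\label{prop:rank}
Assume $\lu=\lu_0+\Lie\Gamma$, and let $r=r(G)\ge1$ and $\ell=\ell(G)$. Then $n\le(2^{12}\ell/r)^r$.
\end{proposition}

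\begin{proof}
Let $T_\Gamma$ be a maximal torus of $\Gamma$, and let $P\subset\Gamma$ be the preimage of a Sylow $2$-subgroup of $\nor_\Gamma(T_\Gamma)/T_\Gamma$. By Lemma~\ref{lem:torus} and Sylow's theorem, every involution of $\Gamma$ is conjugate into $P$. So we can choose $y_j\in O_j$ with $s_j:=s_{y_j}\in P$. Again by Lemma~\ref{lem:torus}, the group $P$ normalizes a maximal torus $T\supset T_\Gamma$ of $U$.

\emph{Step 1. A $T$-orbit contains at most $2^r$ of the points $y_j$.}
Let $T^-$ be the largest subtorus of $T$ inverted by $s_j$, and put $Q=P\cap T^-$. We have $T\cdot y_j=T^-\cdot y_j$. If $y_i=ty_j$ with $t\in T^-$, then $s_i=t^2s_j$, so $t^2\in Q$. Different indices $i$ give different cosets $tQ$. So there are at most $2^{\dim T^-/Q}$ such indices.

Since $\Lie\Gamma\subset\Lie T_\Gamma+[\lu,\lu]$, we have $\ft=(\ft\cap\lu_0)+\Lie T_\Gamma$. Hence $\dim T^-/Q$ is at most the dimension of the $(-1)$-eigenspace of $s_j$ in $\ft\cap\lu_0$. This eigenspace is conjugate to an abelian subspace of $\im\p$, so its dimension is at most $r$.

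\emph{Step 2. Each fiber of the map $y\mapsto\Ad(s_y)\in\operatorname{Aut}(\lu)$ consists of at most $2^r$ orbits of the connected center of $U^\circ$.}
It suffices to consider the fiber through $o$. Write a point of it as $y=k\exp(\im\eta)\cdot o$, with $k\in K^\circ$ and $\eta$ in a fixed maximal abelian subspace of $\p+\z$. Then $\Ad\exp(2\im\eta)=1$, so $\alpha(\eta)\in\pi\mathbb Z$ for all restricted roots $\alpha$. It follows that $\exp(\im\eta)$ normalizes $K^\circ$ and $y=\exp(\im\eta)\cdot o$. The $\mathfrak{sl}_2$-triple of $\alpha$ shows that $\exp(\pi\im\alpha^\vee)\in K^\circ$. So the number of orbits is at most the index of the coroot lattice in the coweight lattice of the restricted root system. An irreducible factor of rank $k$ contributes at most $k+1\le2^k$ to this index.

By Steps 1 and 2 we have $n\le4^rc$, where $c$ is the number of $T$-conjugacy classes among the automorphisms $\Ad(s_j)$. These are $U^\circ$-conjugates of $\sigma$. So they agree on the center of $\lu$ and on the compact simple ideals of $\g$. They preserve the compact dual $\lu_a$ of each noncompact simple ideal $\g_a$. Thus $c\le\prod_ac_a$, where $c_a$ counts the $T$-classes of the restrictions to $\lu_a$. Let $\ell_a$ and $r_a$ be the rank and the real rank of $\g_a$.

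\emph{Step 3. We have $c_a\le(2^{10}\ell_a/r_a)^{r_a}$.}
An automorphism of $\lu_a$ which is trivial on $\ft\cap\lu_a$ is induced by an element of $T$. So Lemma~\ref{lem:eight} gives $c_a\le8^{\ell_a}$. This suffices if $\ell_a\le4r_a$, because $8^t\le2^{10}t$ for $1\le t\le4$.

Let $\ell_a>4r_a$. By the classification (\cite[Appendix~C]{Kn}), the ideal $\g_a$ is $\mathfrak{so}(p,q)$, $\mathfrak{su}(p,q)$ or $\mathfrak{sp}(p,q)$ with $q=r_a$. Let $\mathbb F$ be $\R$, $\C$ or $\mathbb H$ accordingly. Then $s_j$ acts on $\lu_a$ as conjugation by an isometric involution $\tau_j$ of the definite space $\mathbb F^{p+q}$, whose $(-1)$-eigenspace has dimension $q$. The torus $T$ determines a maximal torus of the isometry group, which induces the same automorphisms of $\lu_a$. Its isotypic components decompose $\mathbb F^{p+q}$ into $\ell_a$ or $\ell_a+1$ blocks. These are $\mathbb F$-lines if $\mathbb F\ne\R$, and planes and at most one line if $\mathbb F=\R$.

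The $\tau_j$ generate a $2$-group of permutations of the blocks. A Sylow $2$-subgroup of a symmetric group preserves a partition into pairs and at most one singleton. So we obtain an invariant partition of the blocks into parts of size at most two, and the number of parts lies between $q$ and $\ell_a$. If $\tau_j$ preserves a part and acts nontrivially on it, this part contributes at least one dimension to the $(-1)$-eigenspace. Two parts which are interchanged contribute at least two. Hence $\tau_j$ is the identity outside some set of $q$ parts.

Fix a set of $q$ parts and let $E$ be the sum of their blocks. The $\tau_j$ which are the identity on $E^\perp$ normalize the corresponding maximal torus of the isometry group of $E$, which has dimension at most $2q$. This torus is its own centralizer, except for a sign when $\mathbb F=\R$ and $\dim E$ is odd. That sign does not occur in a product $\tau_i\tau_j$, since $\det\tau_i=\det\tau_j$. So Lemma~\ref{lem:eight} applies, and
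\[c_a\le\binom{\ell_a}q8^{2q}\le(192\,\ell_a/q)^q.\]
This completes Step 3.

Put $r'=\sum r_a\le r$, and note that $\sum\ell_a\le\ell$. If $r'=0$, then $c=1$. Otherwise the inequality of arithmetic and geometric means gives $c\le(2^{10}\ell/r')^{r'}$. The function $t\mapsto(2^{10}\ell/t)^t$ is increasing on $(0,\ell]$, so $c\le(2^{10}\ell/r)^r$.
\end{proof}

\section{The Restriction Theorem}

\subsection{The proof of parts (1)--(3)}
By (F1) and (F3), the sets $\pi(I_H)$ form a locally finite partition of $\quot XG$ into locally closed sets. So the union $\pi(X_\pr)$ of their interiors is dense. By (F1), the sets $\quot{Y_H}G=\pi(Y_H)$ are closed. They therefore form a locally finite closed cover of $\quot XG$.

Each $Y_H$ has the dense stratum $I_H\cap Y_H$. By St\"otzel's theorem, the map $\quot{X_H}{\nor_G(H)}\to\quot{Y_H}G$ is continuous, finite and surjective. By the same theorem and (F5), its fiber over $\pi(x)$ has one point for each member of $\HH(x)$ which is conjugate to $H$ in $G$. Taking the union over $H$ proves (1).

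For (2) and (3) we apply Lemma~\ref{lem:reduction} and replace $G_x$ by its image in $\GL(W)$. This leaves the differences $d(G_x)-d(H)$ unchanged. It can only decrease $\ell$ and $r$, and the bound in (3) is increasing in both. Now (2), including the assertion on equality, follows from Propositions~\ref{prop:dual} and~\ref{prop:volume}. If the image is compact, then $n(x)=1$ by (2). Otherwise (3) follows from Propositions~\ref{prop:dual} and~\ref{prop:rank}.\qed

\subsection{Optimality}

\begin{example}\label{ex:linear}
Let $G=\SL_3(\R)\times\SL_2(\R)$ act on
\[V=S^2(\R^3)^*\oplus\operatorname{Hom}(\R^2,\R^3)\oplus\mathfrak{sl}_2(\R)^{\oplus3}.\]
Consider points $(q,A,z)$ such that the quadratic form $q$ is nondegenerate and $z$ is a basis of $\mathfrak{sl}_2(\R)$. The orbit of $(q,z)$ is closed, and its isotropy group is $\SO(q)\times\{\pm1\}$. We identify this group with $\Or(q)$ by $(g,\varepsilon)\mapsto\varepsilon g$. It then acts on $A$ by left multiplication. The $G$-orbit of $(q,A,z)$ is closed whenever $\Or(q)\cdot A$ is closed.

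For generic points, $q\circ A$ is nondegenerate. By Witt's theorem, $\Or(q)\cdot A$ is then the closed set $\{A';\ q\circ A'=q\circ A\}$. The isotropy group is generated by the reflection $\rho$ which fixes the image of $A$. As an element of $G$ this is $(-\rho,-1)$, which is conjugate to $(\operatorname{diag}(-1,-1,1),-1)$ for all signatures of $q$ and $q\circ A$. So $V$ has a dense stratum $I_H$ with $H$ of order two.

Now take $q=t_1^2+t_2^2-t_3^2$ and $x=(q,(e_1,0),z)$. Then $x\in V_{cc}$ and $G_x\cong\Or(1,1)$. The points $(q,(e_1,te_2),z)$ and $(q,(e_1,te_3),z)$ tend to $x$ as $t\to0$. Their isotropy groups are generated by the reflections in $e_3$ and in $e_2$. These are not conjugate in $\Or(1,1)$, so $n(x)\ge2$.

The representation $V^k$ of $G^k$ has a dense stratum with finite principal isotropy group. At $(x,\dots,x)$ the isotropy group is $\Or(1,1)^k$, for which $d=r=\ell=k$. The splitting number there is at least $2^k$. By (2) it is exactly $2^k$.
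\end{example}

\begin{example}\label{ex:normal}
Let $N=2m+1\ge3$, let $D$ be the group of diagonal $N\times N$ matrices with entries $\pm1$, and let $L=\Or(2m,1)\times D$ act on matrices by $(g,d)\cdot A=gAd^{-1}$. Let $\mathbf Z_0$ be the set of invertible complex matrices whose columns are pairwise orthogonal for the Lorentz form. It is one orbit of the product of the complex special orthogonal group and the diagonal torus, so it is smooth and irreducible. Let $\mathbf Z\supset\mathbf Z_0$ be the normalization of its closure. Its coordinate ring is nonnegatively graded with $\C$ in degree zero. So $\mathbf Z$ has a vertex $x$, which is real and $L$-fixed and is the limit of $tA$ as $t\to0$ for every $A\in\mathbf Z_0$. The real points of $\mathbf Z_0$ are dense among the regular real points of $\mathbf Z$. Let $Z$ be their closure.

A real $A\in\mathbf Z_0$ has a closed orbit, consisting of the real matrices with the same Gram matrix. Its isotropy group is $\{(AdA^{-1},d);\ d\in D\}$. Exactly one column of $A$ is timelike. The position of this column is a complete invariant of the $L$-conjugacy class of the isotropy group, so there are $N$ classes. They become conjugate in $G=\Or(2m,1)\times B$, where $B\supset D$ is the group of signed permutation matrices.

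Hence $X=G\times^LZ$ is normal algebraic and has a dense stratum. We have $G_x=L$, $r(L)=1$, $\ell(L)=m$ and $n(x)=2m+1$. Given $\ell\ge r\ge1$, take a product of $r$ such spaces with $m_i\ge\lfloor\ell/r\rfloor$ and $\sum m_i=\ell$. It has a point with splitting number $\prod(2m_i+1)\ge(1+\ell/r)^r$.
\end{example}

\section{Orthogonal representations}

It remains to prove (4). Write the invariant form on $V$ as $\langle Jv,v\rangle$ with $J$ symmetric and invertible. Then $J$ commutes with $K$ and anticommutes with $\p$. Replacing $J$ by $J(J^2)^{-1/2}$, we may assume $J^2=1$. Its eigenspaces $V_+$ and $V_-$ satisfy $KV_\pm=V_\pm$ and $\p V_\pm\subset V_\mp$, so they lie in $\Mp$. For $x\in V_+$ the slice representation is $J$-stable:
\[W=(\g x)^\perp=W_+\oplus W_-,\qquad W_+=V_+\cap(\lk x)^\perp,\quad W_-=V_-\cap(\p x)^\perp.\]
Let $V_+^\circ$ be the set of points of $V_+$ which have a neighborhood in $V_+$ contained in one stratum. It is $K$-invariant, and it is open and dense in $V_+$ by (F3).

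\begin{lemma}\label{lem:plus}
The groups $G_x$ with $x\in V_+^\circ$ are mutually conjugate in $K$, and $n(x)=1$ for these points.
\end{lemma}

\begin{proof}
For small $w\in W_+$, the group $G_{x+w}$ is contained in $G_x$ and conjugate to it. So $G_x$ fixes $W_+$ pointwise. Every $K$-orbit in $V_+$ meets $W_+$, namely at a maximum of $\langle\cdot,x\rangle$. So every isotropy group of a point of $V_+$ contains a $K$-conjugate of $G_x$. By symmetry, the first claim follows.

An element of $\p\cap\g_x$ is symmetric, annihilates $W_+$ and maps $W_-$ into $W_+$. Hence it annihilates $W$. So $G_x$ acts on $W$ through a compact group, and $n(x)=1$ by the principal orbit theorem.
\end{proof}

\begin{proof}[Proof of part \textup{(4)}]
Near a point of $V_+^\circ$ the slice group acts through a compact group. So there is a closed orbit of type $G/H$ with trivial slice representation. In a representation, the slice representation at $v$ is the complement of $\g/\g_v$ in $V$ and depends only on $G_v$. Thus all slice representations in $I_H$ are trivial, and all orbits in $I_H$ are closed.

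It follows that $G\times V^H\to V$ is a submersion at $(e,v)$ for some $v$, hence for all $v$ in a dense Zariski open subset of $V^H$. As $I_H$ is dense, $V^{<H>}=I_H\cap V^H$ is dense in $V^H$. So $X_H=V^H$ (compare \cite[Theorem~5.1]{St}). Consequently $n(x)=1$ holds if and only if all compatible conjugates of $H$ contained in $G_x$ are conjugate in $G_x$.

First let $x\in V_+$ and $L=G_x$, and let $H_1,H_2\subset L$ be compatible conjugates of $H$. By the surjectivity in (1) and by (F4), every point of $V_+$ is fixed by a $K$-conjugate of $H_j$. So $K\times V_+^{H_j}\to V_+$ is surjective. By Sard's theorem it is a submersion at some point, hence at $(e,v)$ for all $v$ in a dense Zariski open subset of $V_+^{H_j}$. Therefore $V_+^\circ\cap V_+^{H_j}$ is dense in $V_+^{H_j}$.

Taking $H_j$-invariants in $V=\g x\oplus W$ and intersecting with $V_+$ gives
\[V_+^{H_j}=\lk^{H_j}x\oplus W_+^{H_j}.\]
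So there are arbitrarily small $w_j\in W_+^{H_j}$ with $x+w_j\in V_+^\circ$. For $w\in W_+$ near $w_j$, the group $L_w=G_{x+w}$ is isomorphic to $L_{w_j}$ and is $L$-conjugate to a subgroup of it. Hence $w_j\in W_+^\circ$, where this set is formed for the $L$-representation $W$. By Lemma~\ref{lem:plus} for $W$, we may conjugate $(H_2,w_2)$ by an element of $K\cap L$ so that $L_{w_1}=L_{w_2}$. Then $H_1$ and $H_2$ both lie in $G_{x+w_1}\subset L$. Since $n(x+w_1)=1$, they are conjugate in this group. This proves $n(x)=1$ for $x\in V_+$.

Now let $x=x_++x_-\in\Mp$ be arbitrary, with $x_\pm\in V_\pm$. Put $L=G_{x_+}$ and $W=(\g x_+)^\perp$. For $\xi\in\p$ we have $0=\langle\xi x,x\rangle=2\langle\xi x_+,x_-\rangle$, so $x_-\in W_-$. The compatible group $G_x$ is normalized by $J$. So it fixes $x_+$ and $x_-$, and $G_x=L_{x_-}$.

Since $n(x_+)=1$, the $L$-representation $W$ has a dense stratum by (F5). We apply the first case to $W$ and $-J$, and find that the splitting number of $W$ at $x_-$ is one. The slice representation of $W$ at $x_-$ and that of $V$ at $x$ are isomorphic, because both are complements of $\g/\g_x$ in the $G_x$-module $V$. Hence $n(x)=1$.

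By (1), the map $\Phi$ is continuous, closed and bijective. So it is a homeomorphism.
\end{proof}

\begin{thebibliography}{Sch80}

\bibitem[AT18]{AT} J.~Adams and O.~Ta\"{\i}bi, \emph{Galois and Cartan cohomology of real groups}, Duke Math. J. \textbf{167} (2018), 1057--1097.

\bibitem[BE16]{BE} M.~Borovoi and Z.~Evenor, \emph{Real homogeneous spaces, Galois cohomology, and Reeder puzzles}, J. Algebra \textbf{467} (2016), 307--365.

\bibitem[BL17]{BL} C.~B\"ohm and R.~A.~Lafuente, \emph{Real geometric invariant theory}, arXiv:1701.00643, 2017.

\bibitem[BS53]{BS} A.~Borel and J.-P.~Serre, \emph{Sur certains sous-groupes des groupes de Lie compacts}, Comment. Math. Helv. \textbf{27} (1953), 128--139.

\bibitem[DG62]{DG} L.~Danzer and B.~Gr\"unbaum, \emph{\"Uber zwei Probleme bez\"uglich konvexer K\"orper von P.~Erd\H{o}s und von V.~L.~Klee}, Math. Z. \textbf{79} (1962), 95--99.

\bibitem[GG08]{GG} L.~Geatti and C.~Gorodski, \emph{Polar orthogonal representations of real reductive algebraic groups}, J. Algebra \textbf{320} (2008), 3036--3061.

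\bibitem[HK78]{HK} E.~Heintze and H.~Karcher, \emph{A general comparison theorem with applications to volume estimates for submanifolds}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{11} (1978), 451--470.

\bibitem[HS07]{HS} P.~Heinzner and G.~W.~Schwarz, \emph{Cartan decomposition of the moment map}, Math. Ann. \textbf{337} (2007), 197--232.

\bibitem[Kn02]{Kn} A.~W.~Knapp, \emph{Lie groups beyond an introduction}, second edition, Birkh\"auser, Boston, 2002.

\bibitem[Le11]{Le} N.~Lebedeva, \emph{Alexandrov spaces with maximal number of extremal points}, arXiv:1111.7253, 2011.

\bibitem[LR79]{LR} D.~Luna and R.~W.~Richardson, \emph{A generalization of the Chevalley restriction theorem}, Duke Math. J. \textbf{46} (1979), 487--496.

\bibitem[Lu73]{Lu} D.~Luna, \emph{Slices \'etales}, Bull. Soc. Math. France, M\'emoire \textbf{33} (1973), 81--105.

\bibitem[Ri72]{Ri} R.~W.~Richardson, \emph{Principal orbit types for algebraic transformation spaces in characteristic zero}, Invent. Math. \textbf{16} (1972), 6--14.

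\bibitem[RS90]{RS} R.~W.~Richardson and P.~J.~Slodowy, \emph{Minimum vectors for real reductive algebraic groups}, J. London Math. Soc. (2) \textbf{42} (1990), 409--429.

\bibitem[Sch80]{Sch} G.~W.~Schwarz, \emph{Lifting smooth homotopies of orbit spaces}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{51} (1980), 37--135.

\bibitem[St08]{St} H.~St\"otzel, \emph{A Quotient Restriction Theorem for actions of real reductive groups}, arXiv:0811.4273, 2008.

\bibitem[St09]{St09} H.~St\"otzel, \emph{Closed orbits of real reductive representations}, arXiv:0906.4666, 2009.

\end{thebibliography}
\end{document}
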